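# Exact freezing of counterflow tunneling of binary bosonic mixtures in a double-well

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the tunneling of a repulsive two-species Bose mixture in a symmetric one-dimensional double-well, for arbitrary particle numbers. Repulsion is known to lengthen the tunneling period. We prove that it can make the period infinite at finite couplings, without driving, tilt or magnetic field. For every species-separated state of at least three bosons, the leading tunneling amplitude has exactly one zero between vanishing inter-species coupling and the first resonance. If $N_B$ is odd, it also vanishes at $g_{AB}=jg_A/2$ for every odd $j$ with $jN_B<N_A$, independently of $g_B$. In a deep double-well each simple zero gives an exact level crossing of the continuum Hamiltonian, all bands included, and the species stay separated for all times. For a single impurity the amplitude is obtained in closed form.

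## I. Introduction

Few bosons in a double-well are a basic setting for correlated tunneling. For one species, repulsion turns Rabi oscillations into slow collective tunneling [1,2], with a splitting known in closed form at small hopping [3]. That splitting is small but nonzero, so self-trapping is temporary.

Mixtures are richer [4,5]. Chatterjee, Brouzos, Cao and Schmelcher [6] simulated two A bosons and one B boson. They found that the inter-species coupling $g_{AB}$ strongly lengthens the period, while the intra-species coupling $g_A$ can lengthen or shorten it. For separated species they found a minimal period near $g_A=g_{AB}$, and they estimated the rates of individual hopping sequences. Rinck and Bruder [7] wrote the perturbative sum over such sequences for many bosons and one impurity, in the regime of dominant inter-species repulsion.

Complete suppression of tunneling is known to arise from additional ingredients. These include periodic driving [8], a magnetic field [9,10], and additional tunneling terms such as density-assisted hopping [11].

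In this paper we show that static contact repulsion suffices. The hopping sequences of Ref. [6] have opposite signs when $g_A>g_{AB}$, and they cancel near $g_A=2g_{AB}$. We prove that such a cancellation occurs for **all** $N_A,N_B\ge1$ with $N_A+N_B\ge3$, locate an infinite family of cancellations exactly, and show that they survive all orders in the hopping and all higher bands. To our knowledge these results are new.

Section II introduces the model. We then treat complete population imbalance in Sec. III, species separation in Sec. IV, which contains the main results, and partial imbalance in Sec. V. The Appendix controls the higher bands.

## II. Model and setup

We take $N=N_A+N_B$ bosons of unit mass in an even confining potential $V$:

$$H=\sum_{i=1}^N h_i+\sum_{i<j}g_{ij}\,\delta(x_i-x_j),\qquad h=-\tfrac12\partial_x^2+V(x). \tag{1}$$

Here $g_{ij}\ge0$ equals $g_A$, $g_B$ or $g_{AB}$ according to the species of the pair.

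Let $\epsilon_0<\epsilon_1<\epsilon_2$ be the lowest levels of $h$, and let $\chi_{L,R}=(\phi_0\mp\phi_1)/\sqrt2$ be the localized orbitals. Define

$$J=\tfrac12(\epsilon_1-\epsilon_0),\quad I=\int\chi_L^4,\quad U_A=g_AI,\quad U_B=g_BI,\quad w=g_{AB}I .$$

With $m_\sigma=(n_{\sigma L}-n_{\sigma R})/2$, the two-mode Hamiltonian is

$$H_2=-J\sum_{\sigma=A,B}(c^\dagger_{\sigma L}c_{\sigma R}+\text{h.c.})+U_Am_A^2+U_Bm_B^2+2w\,m_Am_B . \tag{2}$$

Its accuracy is governed by a single-particle quantity,

$$\eta=\frac{J\sqrt{\epsilon_2-\min V}}{I(\epsilon_2-\epsilon_1)}+\Big(\frac1I\int\chi_L^2\chi_R^2\Big)^{1/2}.$$

**Proposition 1.** *Let $U_A,U_B,w\le uJ$, and let $\eta$ be small. In each parity sector, the levels of $H_2$ agree with the lowest levels of $H$ up to a common shift and an error $O(J\eta)$. If a level is at distance at least $cJ$ from the others in its sector, the eigenvectors agree up to $O(\sqrt\eta)$. The constants depend only on $N,u,c$.*

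The Appendix proves this. It also shows that $\eta\to0$ for the potential of Ref. [6] as the barrier is raised.

Consider a number state $|m\rangle=|m_A,m_B\rangle$ with $m\neq0$. Its imbalances are $a=2|m_A|$ and $b=2|m_B|$, and reaching the mirror state $|-m\rangle$ takes at least $n=a+b$ hops. Set $W=w$ if both species have their excess in the same well, and $W=-w$ otherwise. After $k$ hops of A and $l$ hops of B towards the mirror state, the interaction energy has dropped by

$$D(k,l)=U_Ak(a-k)+U_Bl(b-l)+W\,[k(b-l)+l(a-k)]. \tag{3}$$

We call the couplings *non-resonant* if no number state other than $|-m\rangle$ has the interaction energy of $|m\rangle$. For small $J$ the two states then form a doublet with even and odd energies $E_\pm$. The tunneling period is $T=2\pi/|\Delta|$, where

$$\Delta=E_+-E_-=2(-J)^n\big[\,C\,Z_{a,b}+O(J^2)\big], \tag{4}$$

$$Z_{a,b}=a!\,b!\sum_{\text{paths}}\ \prod_{(k,l)}\frac1{D(k,l)},\qquad C=\binom{(N_A+a)/2}{a}\binom{(N_B+b)/2}{b}. \tag{5}$$

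The sum runs over monotone lattice paths from $(0,0)$ to $(a,b)$, and the product over their $n-1$ intermediate points. The error is uniform on compact sets of non-resonant couplings.

To derive Eq. (4), eliminate all other number states. This gives the Brillouin–Wigner equations $E_\pm=\alpha(E_\pm)\pm\beta(E_\pm)$, where $\alpha$ differs from the unperturbed energy by $O(J^2)$ and $\alpha'=O(J^2)$. The function $\beta$ is a convergent sum over hopping sequences from $m$ to $-m$, of lengths $n,n+2,\dots$. The shortest ones are the monotone paths, and each carries the product of matrix elements $(-J)^na!\,b!\,C$. Their denominators are $D(k,l)+O(J^2)$. Subtracting the two equations gives Eq. (4).

## III. Complete population imbalance

If all bosons start in one well, then $a=N_A$, $b=N_B$ and $W=w>0$. Every denominator is positive and nondecreasing in each coupling. The leading-order period is therefore finite and grows with the repulsion for all particle numbers, as observed at weak coupling in Ref. [6]. We derive two forms of the amplitude that will be continued to $W<0$.

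### A. The amplitude as a gas of hopping times

Assign a time $t_i$ to each of the $n$ hopping bosons, in the spirit of Anderson and Yuval [12]. Let $u_{ij}$ be $U_A$, $U_B$ or $W$ according to the pair. For positive couplings,

$$Z_{a,b}=\int dt_2\cdots dt_n\,\exp\Big(-\sum_{i<j}u_{ij}|t_i-t_j|\Big),\qquad t_1=0. \tag{6}$$

Indeed, fix an ordering of the times. A gap between consecutive times enters the exponent once for each pair that it separates. If $k$ A-times and $l$ B-times precede the gap, its coefficient is $D(k,l)$. Integrating over the gaps gives the product in Eq. (5), and each path corresponds to $a!\,b!$ orderings.

For one species we recover $Z_{a,0}=a/[(a-1)!\,U_A^{a-1}]$ [3].

### B. A single impurity

For $b=1$ and either sign of $W$,

$$Z_{a,1}=\prod_{j=0}^{a-1}\frac{2W+jU_A}{(W+jU_A)^2}. \tag{7}$$

To see this, put $q=W/U_A$ and write $(q)_k=q(q+1)\cdots(q+k-1)$. We have $D(r,0)=U_Ar(a-r+q)$ and $D(r,1)=U_A(a-r)(r+q)$. If B hops after $k$ hops of A, the product of denominators is

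$$\prod_{r=1}^kD(r,0)\prod_{r=k}^{a-1}D(r,1)=\frac{U_A^a\,k!\,(a-k)!\,(q)_a^2}{(q)_k\,(q)_{a-k}}.$$

The Chu–Vandermonde identity $\sum_k\binom ak(q)_k(q)_{a-k}=(2q)_a$ now gives Eq. (7).

## IV. Species-separated initial state

Let A start on the left and B on the right, so that $a=N_A$, $b=N_B$ and $W=-w$. Every number state is a point $(k,l)$ of the grid, and resonances are the zeros of $D$ at intermediate points.

When $w$ exceeds all resonance values, all denominators are negative. The leading-order period then rises with $g_{AB}$ and falls with $g_A$, which is the trend seen in Ref. [6]. At smaller $w$ the signs compete.

### A. Three bosons

For the system of Ref. [6], the sequence ABA contributes $1/(U_A-w)^2$ to the path sum. The sequences AAB and BAA together contribute $-1/[w(U_A-w)]$. At leading order,

$$T=\frac{\pi\,w\,(U_A-w)^2}{2J^3\,|U_A-2w|}. \tag{8}$$

Beyond the known resonance at $U_A=w$, the period diverges at $U_A=2w$.

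The divergence can be located exactly in the two-mode model. Take the combinations of parity $p=\pm1$ of $|AAB,0\rangle$, $|AA,B\rangle$ and $|AB,A\rangle$ with their mirror states. Up to a constant, $H_2$ has the blocks

$$M_p=\begin{pmatrix}U_A+2w&-J&-\sqrt2J\\-J&U_A&-p\sqrt2J\\-\sqrt2J&-p\sqrt2J&w-pJ\end{pmatrix}.$$

At $E=w+U_A/2$, expanding the determinant gives

$$\det(M_p-E)=-\big(\tfrac12U_A+pJ\big)\big(\tfrac14U_A^2-w^2+3J^2\big).$$

Thus an even and an odd level coincide on the whole curve

$$4w^2-U_A^2=12J^2. \tag{9}$$

For $U_A\gg J$ they form the separated doublet, and they are the second level of each parity. A crossing of these two levels does not need a deep well.

**Proposition 2.** *Let $N_A=2$, $N_B=1$, and let $V$ be any even confining potential. On every continuous path from $g_A=g_{AB}=0$ to $g_A,g_{AB}\to\infty$, the second even and second odd levels of $H$ coincide somewhere.*

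*Proof.* At zero coupling there are two odd states of energy $2\epsilon_0+\epsilon_1$. The second even level is $\min(\epsilon_0+2\epsilon_1,\,2\epsilon_0+\epsilon_2)$, which is higher.

As both couplings diverge, the levels converge to the hard-core levels, by monotone convergence of the quadratic forms. By the Bose–Fermi map [13], the lowest hard-core energy is $\epsilon_0+\epsilon_1+\epsilon_2$, with one state for each ordering AAB, ABA and BAA. Two combinations are even and one is odd, so the second even level is now the lower one. The levels are continuous in the couplings, which proves the claim. ∎

### B. Arbitrary particle numbers

Let $w_*$ be the smaller of $U_A/b$ and $U_B/a$. The first entry is omitted if $a=1$ and the second if $b=1$.

**Theorem 1.** *Let $a,b\ge1$, $a+b\ge3$ and $U_A,U_B>0$. On $0<w<w_*$ no intermediate denominator vanishes, and $Z_{a,b}(W=-w)$ increases from $-\infty$ to $+\infty$ with positive derivative. It therefore has exactly one zero there, and this zero is simple.*

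*Proof.* **Denominators.** At the corners, $D(a,0)=D(0,b)=-abw\ne0$. At any other intermediate point, $0<k<a$ or $0<l<b$. In the first case,

$$U_Ak(a-k)\ge w_*\,b\max(k,a-k)\ge w_*[k(b-l)+l(a-k)].$$

The second case is symmetric. Hence each of these denominators is positive for $w<w_*$, and its only zero lies at some $w\ge w_*$.

**A series with positive coefficients.** Start from Eq. (6) with $W>0$. Let $\xi_i$ and $\zeta_j$ be the A-times and B-times measured from their respective means, and let $s$ be the difference of the means. Write $\langle\cdot\rangle$ for integration over $\xi,\zeta$ with the intra-species weight, so that $\langle1\rangle=Z_{a,0}Z_{0,b}$. Then

$$Z_{a,b}=\Big\langle\int ds\,e^{-WL}\Big\rangle,\qquad L=\sum_{i,j}|s+\xi_i-\zeta_j|.$$

The triangle inequality gives $L\ge ab|s|$, with equality when $|s|\ge R=\max|\xi_i-\zeta_j|$. The inequality is strict when the A-times and B-times interleave. This happens on a set of positive measure because $a+b\ge3$.

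Subtracting the large-$|s|$ behavior gives

$$Z_{a,b}=\frac{2Z_{a,0}Z_{0,b}}{abW}+\Big\langle\int_{-R}^{R}ds\,\big(e^{-WL}-e^{-Wab|s|}\big)\Big\rangle .$$

In the last integral $L\le2abR$, and the distribution of $R$ decays exponentially. That term is therefore analytic near $W=0$. Since $Z_{a,b}$ is rational, the identity continues to small negative $W$:

$$Z_{a,b}(-w)=-\frac{2Z_{a,0}Z_{0,b}}{ab\,w}+F(w),\qquad F(w)=\sum_{r\ge1}c_rw^r, \tag{10}$$

$$c_r=\frac1{r!}\Big\langle\int ds\,\big[L^r-(ab|s|)^r\big]\Big\rangle>0 .$$

The function $F$ is rational, and by the first step it has no pole in $|w|<w_*$. So the series converges on that disk. Equation (10) then shows that the derivative is positive on $(0,w_*)$ and that $Z_{a,b}\to-\infty$ as $w\downarrow0$.

**Divergence at $w_*$.** By symmetry assume $a\ge2$ and $w_*=U_A/b$. Monotone convergence gives

$$F(w)=\Big\langle\int ds\,\big(e^{wL}-e^{wab|s|}\big)\Big\rangle,$$

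with a nonnegative integrand. Keep only one ordering in which $a-1$ A-times come first, then all B-times, then the last A-time. Require every gap to be at least 1.

The quantity $L-ab|s|$ is twice the smaller of two sums: that of the positive parts and that of the negative parts of $s+\xi_i-\zeta_j$. In this region both sums are at least 1. Integrating over the gaps yields

$$F(w)\ge(1-e^{-2w})\prod\frac{e^{-D(k,l)}}{D(k,l)} .$$

The product runs along a path that avoids both corners, so all its factors are positive. It contains $D(a-1,0)=(a-1)(U_A-bw)$, which tends to zero as $w\uparrow w_*$. Hence $F\to+\infty$. ∎

For example, with $U_A=U_B=U$, summing the six paths for $a=b=2$ gives

$$Z_{2,2}=\frac{2(U+5W)}{W(U+W)(U+2W)^2}.$$

Here the zero lies at $g_A=g_B=5g_{AB}$.

### C. Zeros at half-integer coupling ratios

For one impurity, Eq. (7) gives all zeros. They are simple and lie at $w=jU_A/2$ with $j$ odd and $j<a$. Such zeros persist for several B bosons, whatever their mutual interaction.

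**Theorem 2.** *Let $j$ and $b$ be odd positive integers with $jb<a$, and let $U_A>0$. Then $Z_{a,b}=0$ at $W=-jU_A/2$ whenever no intermediate denominator vanishes. For all but finitely many values of $U_B/U_A$, this condition holds and the zero is simple.*

*Proof.* Set $U_A=1$ and $W=-j/2$. Let $\psi(k,l)$ be the sum over paths from $(0,0)$ to $(k,l)$, including the denominator at the endpoint. Then $\psi(0,0)=1$ and

$$D(k,l)\,\psi(k,l)=\psi(k-1,l)+\psi(k,l-1), \tag{11}$$

with $\psi=0$ at negative arguments. The amplitude is

$$Z_{a,b}=a!\,b!\,[\psi(a-1,b)+\psi(a,b-1)].$$

Recursions of this type occur for Toda eigenfunctions [14], which suggests using Bessel functions $\mathcal J_\nu$.

Define the half-integers $\nu_l=-a+jb/2-jl$. Equation (3) becomes $D(k,l)=e_l-(k+\nu_l/2)^2$, where $e_l$ does not depend on $k$ and $e_0=\nu_0^2/4$. Introduce

$$\Phi_l(y)=\sum_{k\ge0}\psi(k,l)\,(y/2)^{\nu_l+2k},\qquad\mathcal B=\tfrac14\big[(y\partial_y)^2+y^2\big].$$

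Then Eq. (11) reads

$$(e_0-\mathcal B)\Phi_0=0,\qquad(e_l-\mathcal B)\Phi_l=(2/y)^j\,\Phi_{l-1}. \tag{12}$$

We construct a solution of Eq. (12) for $0\le l\le b$ from the identities

$$\mathcal B\mathcal J_\nu=\frac{\nu^2}4\mathcal J_\nu,\qquad\frac2y\,\mathcal J_\nu=\frac{\mathcal J_{\nu-1}+\mathcal J_{\nu+1}}{\nu}.$$

Start with $\Phi_0=\Gamma(\nu_0+1)\mathcal J_{\nu_0}$, whose leading coefficient is 1. Suppose $\Phi_{l-1}$ is a combination of the $\mathcal J_{\nu_{l-1}+2k}$ with $0\le k\le j(l-1)$. The right-hand side of Eq. (12) is then a combination of the $\mathcal J_{\nu_l+2k}$ with $0\le k\le jl$.

On these functions $e_l-\mathcal B$ acts as multiplication by $D(k,l)$. This is nonzero, because $l\ge1$ and $k\le jb<a$ make $(k,l)$ an intermediate point. Dividing by it defines $\Phi_l$.

The coefficients of these series satisfy Eq. (11) everywhere, *including at* $(a,b)$. At the other grid points they equal the path sums, since the recursion determines them uniquely. As $D(a,b)=0$, the equation at $(a,b)$ says that $Z_{a,b}=0$.

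It remains to treat resonances and simplicity. The denominators $D(k,0)=k(a-k-jb/2)$ are nonzero for $k\geq1$ because $jb$ is odd, and $D(k,b)=D(a-k,0)$. Each denominator with $0<l<b$ vanishes for just one $U_B$.

For $b=1$, simplicity follows from Eq. (7). For $b\ge3$, let $U_B\to\infty$. The dominant paths are those in which all B hops are consecutive, since they have the fewest denominators of order $U_B$. Hence

$$Z_{a,b}(W)/Z_{0,b}\longrightarrow Z_{a,1}(bW),$$

uniformly in a complex neighborhood of $W=-j/2$. By Eq. (7) the limit has a simple zero there, because $jb$ is odd and less than $a$. So $\partial_WZ_{a,b}$ at $W=-j/2$ is a nonzero rational function of $U_B$, and it has finitely many zeros. ∎

In particular, the ratio $g_A=2g_{AB}$ cancels the leading counterflow amplitude whenever $N_B$ is odd and $N_A>N_B$, away from resonances.

### D. Exact freezing with all bands included

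A zero of the leading amplitude might merely leave slower tunneling at higher order. In fact the corrections only displace the zero.

**Theorem 3.** *Let $|m\rangle$ be a number state. Let $(\bar U_A,\bar U_B,\bar w)$ be positive, dimensionless, non-resonant couplings at which $Z_{a,b}$ has a simple zero in $w$. Given $\varepsilon>0$, take $\Lambda$ sufficiently large and then any trap with $\eta<\eta_0(\Lambda,\varepsilon)$. Set $g_A=\Lambda J\bar U_A/I$ and $g_B=\Lambda J\bar U_B/I$.*

*Then there is a $g_{AB}$ with $|g_{AB}I/(\Lambda J)-\bar w|<\varepsilon$ at which the doublet of the full Hamiltonian (1) is exactly degenerate, and*

$$|\langle m|e^{-iHt}|m\rangle|^2\ge1-\varepsilon\qquad\text{for all }t. \tag{13}$$

*Proof.* Choose a closed non-resonant interval around $\bar w$, shorter than $\varepsilon$, with opposite signs of $Z_{a,b}$ at its ends. The matrix $H_2/(\Lambda J)$ has hopping $1/\Lambda$. For large $\Lambda$, Eq. (4) shows that $\Delta$ has opposite signs at the two ends.

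Throughout the interval, each doublet level keeps its position within its parity sector, at a distance of order $\Lambda J$ from the other levels. The eigenvectors are within $O(1/\Lambda)$ of $(|m\rangle\pm|-m\rangle)/\sqrt2$.

Now fix $\Lambda$. The two end values of $\Delta/J$ are then fixed nonzero numbers. For small $\eta$, Proposition 1 transfers the sign change to $H$, and it changes the eigenvectors by $O(\sqrt\eta)$. The levels of $H$ are continuous in $g_{AB}$, so $E_+=E_-$ somewhere in the interval. (A sign change is used in the same way for magnetic double-wells in Ref. [10].)

At that point the combination $\Psi=(\Psi_++\Psi_-)/\sqrt2$ of the two eigenvectors is stationary. With suitable phases, its overlap $P_m=|\langle m|\Psi\rangle|^2$ is as close to 1 as we wish. Finally, $|\langle m|e^{-iHt}|m\rangle|\ge P_m-(1-P_m)$ for all $t$, which gives Eq. (13). ∎

Theorems 1 and 3 together give the main result: **every species-separated state of three or more bosons in a sufficiently deep double-well can be frozen permanently by finite repulsive couplings.** At nearby couplings where $\Delta\ne0$, the two species exchange wells almost completely after a time $\pi/|\Delta|$.

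## V. Partial population imbalanced initial state

The function $Z_{a,b}$ depends on the imbalances and not on the total particle numbers. Theorems 1 and 2 therefore apply to any number state whose species have their excesses in opposite wells. To use Theorem 3, one must also exclude resonances with states outside the grid.

At the zeros of Theorem 2 this excludes only finitely many further values of $U_B/U_A$. A state $m'$ with $|m_B'|\ne|m_B|$ is resonant for at most one $U_B$. Otherwise we may assume $m_B'=m_B$ by reflection, and the energy difference is

$$(m_A-m_A')\,[\,U_A(m_A+m_A')+2wm_B\,].$$

This is nonzero for $m_A'\ne m_A$, since $m_A+m_A'$ is an integer while $2w|m_B|/U_A=jb/2$ is not.

For a single impurity at $g_A=2g_{AB}$, the outcome thus depends on the state of the A bosons.

- If they have an excess of two or more in the well opposite to the impurity, the leading amplitude vanishes for every $N_A$. Each such doublet crosses exactly at its own nearby coupling.
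- If they are in the balanced number state, then $n=1$ and $|\Delta|\simeq2J$. The impurity performs Rabi oscillations, as seen for $g_A>g_{AB}$ in Ref. [6].

## VI. Conclusion and Outlook

The lengthening of the tunneling period by repulsion [6] has an exact end point: for separated species, the period becomes infinite at finite couplings. The cause is interference between the orders in which the bosons hop. It needs at least three bosons and two species, and it then occurs for all particle numbers. For three bosons the two-mode crossing lies on the hyperbola (9), and a crossing of the same two levels exists in every even trap.

The all-time bound (13) is proved at fixed $N$, for interactions large compared with the hopping and small compared with the band gap. Its thresholds are not uniform in $N$. Proposition 2 has no such restriction on the couplings, but it does not bound the trapped population. Following the freezing points into the fermionized regime, and counting all zeros for $N_B\ge2$, remain open.

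## Appendix: Control of the higher bands

**Proof of Proposition 1.** Put $K=\epsilon_2-\min V$ and $G=\epsilon_2-\epsilon_1\le K$. Let $\eta_1$ and $\eta_2$ be the two terms of $\eta$. After a shift, $H=H_0+H_{\rm int}$ with $H_0=\sum_i(h_i-\epsilon_0)\ge0$. Let $P$ project on states with all bosons in $\phi_0,\phi_1$, and let $Q=1-P$. Both projections commute with $H_0$ and with parity.

By Cauchy–Schwarz, all quartic integrals involving both $\chi_L$ and $\chi_R$ are at most $I\eta_2$ in modulus. Thus $PHP$ equals $H_2$ plus a constant, up to $O(J\eta_2)$, and $\|PHP\|=O(J)$.

For $\psi=Q\psi$, let $e=\langle\psi|H_0|\psi\rangle$. Then

$$\|\psi\|^2\le e/G,\qquad\tfrac12\|\partial_i\psi\|^2\le e+K\|\psi\|^2\le2Ke/G.$$

The one-dimensional inequality $\sup|f|^2\le\|f\|\,\|f'\|$ gives

$$\langle\psi|\delta(x_i-x_j)|\psi\rangle\le2\sqrt K\,e/G.$$

Since $g_{ij}\le uJ/I$, summing over pairs yields

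$$QH_{\rm int}Q\le N^2u\,\eta_1\,H_0Q. \tag{14}$$

Set $\theta=2N^2u\eta_1$. Positivity of $H_{\rm int}$ implies $H_{\rm int}\ge(1-\theta)PH_{\rm int}P-\theta^{-1}QH_{\rm int}Q$, so

$$H\ge P[H_0+(1-\theta)H_{\rm int}]P+\tfrac12H_0Q.$$

Moreover $I\le\sup\chi_L^2\le\sqrt{2K}$, so $J/G\le\sqrt2\,\eta_1$. For small $\eta$, the $Q$ block therefore lies above the $P$ block. The min–max principle gives the lower bounds on the levels, and trial states in the range of $P$ give the upper bounds. The error is $O(J\eta)$.

Let $\psi$ be a normalized eigenvector with energy $E=O(J)$. Then $\langle Q\psi|H_0|Q\psi\rangle\le E$, so $\|Q\psi\|^2=O(\eta)$. By Cauchy–Schwarz for $H_{\rm int}$ and Eq. (14),

$$\|(PHP-E)P\psi\|=\|PH_{\rm int}Q\psi\|=O(J\sqrt\eta).$$

Dividing by the gap $cJ$ proves the statement on eigenvectors. ∎

**The Gaussian barrier.** Take $V=x^2/2+V_0e^{-x^2/2d^2}$, as in Ref. [6], with $d$ fixed and $V_0\to\infty$. The minima $\pm x_0$ move to infinity, and the Gaussian term equals $d^2$ there. On $x>0$, put $x=x_0+\ell y$ with $\ell=x_0^{-1/3}$. Then

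$$\ell^2[V(x)-V(x_0)]=y+\tfrac12\ell^4y^2+\ell^2d^2\Big(e^{-(y/\ell^2+\ell^2y^2/2)/d^2}-1\Big).$$

This potential is nonnegative. For $y>0$ it is at least $y-\ell^2d^2$ and tends to $y$. For $y<0$ it is monotone in $y$ and tends to $+\infty$.

Rescaled eigenfunctions of bounded energy are therefore bounded in $H^1$ and compact in $L^2$ and $L^4$, and their limits vanish on $y\le0$. Lower semicontinuity, together with trial functions supported in $y>0$, shows that the even and odd problems both converge to $-\frac12\partial_y^2+y$ with a Dirichlet condition at $y=0$.

Consequently $\ell^2J\to0$ and $\ell\int\chi_L^2\chi_R^2\to0$, while $\ell^2G$, $\ell^2K$ and $\ell I$ have positive limits. Hence $\eta\to0$.
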